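\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ND}{\mathbf{ND}}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Schmidt's game and finite unions of lacunary sequences]{Schmidt's game, fractals, and \\ finite unions of lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $t_n>0$ and $y_n\in\R/\Z$, consider the set of $x\in\R$ for which $t_nx \bmod 1$ stays away from $y_n$. Broderick, Bugeaud, Fishman, Kleinbock and Weiss proved that for lacunary $(t_n)$ this set and its bi-Lipschitz images are winning on every sufficiently regular fractal. We determine the exact range of their theorem: it holds for all targets if and only if $(t_n)$ is a finite union of lacunary sequences. For every other sequence of distinct integers it fails for each choice of targets and on each fractal. In that case even the set of $x$ with nondense orbit is not winning on $\R$, and one of its bi-Lipschitz images misses the middle third Cantor set. In the winning case, a single target can be replaced by any set of Hausdorff dimension zero.
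\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\T=\R/\Z$, let $\pi:\R\to\T$ be the projection, and let $d$ be the usual distance on $\T$. If $b\ge2$ is an integer and the sequence $\pi(b^nx)$ keeps away from some point of $\T$, then $x$ is not normal to base $b$. Such numbers form a null set. Nevertheless W.\ Schmidt \cite{S} showed, by means of the game recalled in \S\ref{game}, that the numbers normal to no base form a set of full Hausdorff dimension. The winning sets of this game have full dimension, and the property of being $\alpha$-winning survives countable intersections.

More generally, take a sequence $\ct=(t_n)$ of positive reals and a sequence $\cy=(y_n)$ in $\T$, and put
$$
\tilde E(\ct,\cy)=\Big\{x\in\R:\ \inf_n d\big(\pi(t_nx),y_n\big)>0\Big\}.
$$
Suppose that $\ct$ is {\sl lacunary}, that is, $\inf t_{n+1}/t_n>1$. Then $\tilde E(\ct,0)$ has dimension $1$ by the work of A.\ Pollington \cite{P} and B.\ de Mathan \cite{Ma}, and it is winning, see N.\ Moshchevitin \cite{M}. The main theorem of Broderick, Bugeaud, Fishman, Kleinbock and Weiss \cite[Theorem 1.1]{BBFKW} goes much further. If $K\subset\R$ is the support of a $(C,\gamma)$-absolutely decaying measure and $\alpha\le\frac14(3C)^{-1/\gamma}$, then $\varphi\big(\tilde E(\ct,\cy)\big)$ is $\alpha$-winning on $K$ for every lacunary $\ct$, every $\cy$ and every bi-Lipschitz $\varphi:\R\to\R$.

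Later work relaxed most of these assumptions. In \cite{BFK} the numbers $t_n$ are replaced by matrices with lacunary norms, and the range of $\alpha$ is enlarged to $\alpha<(2C^{1/\gamma}+1)^{-1}$. The absolute game of C.\ McMullen \cite{Mc}, together with \cite{BFKRW}, provides a framework in which $\varphi$ need only be quasisymmetric and $K$ uniformly perfect. The assumption which has remained is lacunarity. By the intersection property it can be weakened to $\ct$ being a {\sl finite union of lacunary sequences}, which (up to reordering) means that
\begin{equation}\label{ful}
\inf_n t_n>0\qquad\text{and}\qquad \sup_{X>0}\#\{n: X\le t_n\le 2X\}<\infty .
\end{equation}

Some sequences violating \eqref{ful} are known to admit few points with nondense orbit. M.\ Boshernitzan \cite{Bo} proved that these points form a set of dimension zero when $t_n\to\infty$ and $t_{n+1}/t_n\to1$; see also \cite{BBKK}. However, a sequence can violate \eqref{ful} only through rare clusters of slowly increasing size, while growing as fast as one likes. The set $\tilde E(\ct,0)$ may also have full dimension when \eqref{ful} fails (\S\ref{sharp}), so dimension cannot decide whether it is winning.

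The purpose of this paper is to show that \eqref{ful} is the exact condition. Call $\ct$ {\sl separated} if $\inf_{m\ne n}|t_m-t_n|>0$; sequences of distinct integers are the main example. Uniformly perfect sets are defined in \S\ref{fractals}, and they include the supports of all absolutely decaying measures.

\begin{thm}\label{main}
Let $K\subset\R$ be uniformly perfect, let $\ct$ be separated, and let $\cy$ be any sequence in $\T$. The following are equivalent:
\begin{itemize}
\item[(i)] $\ct$ is a finite union of lacunary sequences;
\item[(ii)] there is $\alpha>0$ such that $\varphi\big(\tilde E(\ct,\cy)\big)$ is $\alpha$-winning on $K$ for every bi-Lipschitz $\varphi:\R\to\R$;
\item[(iii)] $\tilde E(\ct,\cy)$ is winning on $\R$;
\item[(iv)] every bi-Lipschitz image of $\tilde E(\ct,\cy)$ meets the middle third Cantor set.
\end{itemize}
For an arbitrary sequence $\ct$ of positive reals, {\rm(i)} is equivalent to each of {\rm(ii)}, {\rm(iii)}, {\rm(iv)} holding for all $\cy$.
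\end{thm}

The new content is the necessity of (i), but both directions will be proved in a stronger form. Let $O(x)$ be the closure of $\{\pi(t_nx)-y_n:n\in\N\}$, and for $Z\subset\T$ put
$$
\ND(\ct,\cy)=\{x: O(x)\ne\T\},\qquad \tilde E(\ct,\cy,Z)=\{x: O(x)\cap Z=\varnothing\}.
$$
Thus $\tilde E(\ct,\cy)=\tilde E(\ct,\cy,\{0\})\subset\ND(\ct,\cy)$.

\begin{thm}\label{neg}
Let $\ct$ be a separated sequence which is not a finite union of lacunary sequences. Let $\cy$ be arbitrary, and write $\ND=\ND(\ct,\cy)$.
\begin{itemize}
\item[(a)] For every $\alpha\in(0,1)$ and almost every $\beta\in(0,\alpha)$, Bob can force the outcome of the $(\alpha,\beta)$-game on $\R$ to lie outside $\ND$, whatever the initial interval.
\item[(b)] For every infinite closed $K\subset\R$ and every $L>1$ there is an $L$-bi-Lipschitz $\varphi:\R\to\R$ such that $\varphi(\ND)$ is not winning on $K$.
\item[(c)] For every compact porous $F\subset\R$ there is a bi-Lipschitz $\varphi:\R\to\R$ with $\varphi(\ND)\cap F=\varnothing$.
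\end{itemize}
\end{thm}

\begin{thm}\label{pos}
Let $K$ be $\kappa$-uniformly perfect and $\alpha<\kappa/(2+\kappa)$, or let $K=\R$ and $\alpha<1/2$. Let $\ct$ be a finite union of lacunary sequences, let $\cy$ be arbitrary, and let $Z\subset\T$ have Hausdorff dimension zero. Then $\varphi\big(\tilde E(\ct,\cy,Z)\big)$ is $\alpha$-winning on $K$ for every quasisymmetric $\varphi:\R\to\R$.
\end{thm}

Theorem \ref{pos} contains \cite[Theorem 1.1]{BBFKW}, with the range of $\alpha$ from \cite{BFK}. Its proof combines the halving argument of \cite{BBFKW} with the potential method of \cite[Appendix C]{FSU}. Orbits avoiding sets of small dimension were studied by D.\ Dolgopyat \cite{Do}, and a game version of his result for the shift appears in \cite{BHNS}.

The proof of Theorem \ref{neg} is a strategy-stealing argument. A separated sequence violating \eqref{ful} contains terms $T,T+\tau_1,\dots,T+\tau_Q$, where the numbers $1,|\tau_1|,\dots,|\tau_Q|,T$ increase as quickly as we wish. Taking $\cy=0$ for simplicity, Bob wants $Tx$ to be close modulo $1$ to one of the numbers $-\tau_jx$. These $Q+1$ quantities are decided during disjoint periods of the game, and $Tx$ is decided last. If Alice has a strategy keeping $Tx$ away from the values produced so far, then Bob uses that strategy himself in the next period, and so produces a new value. At a given precision there are only finitely many values, so eventually Alice has no such strategy.

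Here are two consequences which do not mention games.

\begin{cor}\label{ahlfors}
A strictly increasing sequence $(t_n)$ of positive integers is a finite union of lacunary sequences if and only if every compact Ahlfors regular subset of $\R$ of positive dimension contains a point $x$ for which $\big(\pi(t_nx)\big)$ is not dense. For any other such sequence and any $s\in(0,1)$, there is a compact Ahlfors regular set of dimension $s$ containing no such point.
\end{cor}

\begin{cor}\label{liouville}
The set of $x$ in the middle third Cantor set such that, for every integer $b\ge2$, the closure of $\{\pi(b^nx):n\in\N\}$ contains no rational and no Liouville number has dimension $\log2/\log3$.
\end{cor}

In \S\ref{fractals} we introduce the two classes of fractals that we need and embed porous sets in trees. In \S\ref{game} we recall the game and show how to move a strategy of Bob from $\R$ to an arbitrary infinite closed set. The theorems are proved in \S\ref{proofs}. In \S\ref{last} we give applications, examples concerning the hypotheses, and an extension to linear forms.

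\section{Uniformly perfect and porous sets}\label{fractals}

We write $B(x,\rho)=[x-\rho,x+\rho]$, and $|I|$ for the length of an interval $I$.

\begin{defn}
Let $0<\kappa\le 1$. A nonempty closed set $K\subset\R$ is {\sl $\kappa$-uniformly perfect} if there is $\rho_*>0$ such that for all $x\in K$ and $0<\rho\le\rho_*$ some $x'\in K$ satisfies $\kappa\rho\le|x-x'|\le\rho$. It is {\sl uniformly perfect} if this holds for some $\kappa$.
\end{defn}

A $(C,\gamma)$-absolutely decaying measure $\mu$ satisfies $\mu\big(B(x,\vre\rho)\big)<C\vre^\gamma\mu\big(B(x,\rho)\big)$ for $x$ in its support, small $\rho$ and $0<\vre\le1$. The choice $\vre=1$ shows that $C>1$. The choice $\vre=C^{-1/\gamma}$ then shows that the support is $C^{-1/\gamma}$-uniformly perfect. In particular, Ahlfors regular sets of positive dimension (supports of measures satisfying a power law) are uniformly perfect, see \cite[\S2]{BBFKW}.

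\begin{defn}
A set $F\subset\R$ is {\sl porous} if there is $p>0$ such that every bounded interval $I$ contains an open interval of length $p|I|$ disjoint from $F$.
\end{defn}

Examples are the middle third Cantor set and, more generally, the middle-interval Cantor sets, which have all dimensions $s\in(0,1)$.

\begin{defn}
Let $q\ge 2$ be an integer and put $b=8q$. A {\sl $q$-tree} is a family of closed intervals arranged in levels $k=0,1,\dots$, with a single interval at level $0$, such that:
\begin{itemize}
\item all intervals of level $k$ have the same length $\ell_k\in[b^{-k},b^{1-k}]$;
\item each interval of level $k$ contains exactly $q$ intervals of level $k+1$, its children, and these are at distance at least $\ell_{k+1}$ from each other.
\end{itemize}
Its {\sl limit set} consists of the points which lie in an interval of every level.
\end{defn}

\begin{lem}\label{embed}
Let $F$ be compact and porous. Then there is $q$ such that, for every $q$-tree, some bi-Lipschitz homeomorphism of $\R$ maps $F$ into the limit set of the tree.
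\end{lem}

\begin{proof}
After rescaling we may assume that $F$ is nonempty and has diameter less than $1$. Fix an integer $h\ge3/p$. If a closed interval $I$ is divided into $h$ equal closed parts, then one of them misses $F$. Hence $F\cap I$ is covered by $(h-1)^i$ intervals of length $h^{-i}|I|$, for every $i$. Choose $i$ with $(1-1/h)^i\le p/16$, then choose $q\ge2(h-1)^i$, and put $b=8q$. If $|I|=b^{-k}/p$, then a $b^{-k-1}$-separated subset of $F\cap I$ has at most
\begin{equation}\label{count}
(h-1)^i\big(1+h^{-i}b/p\big)\le q/2+b/16=q
\end{equation}
points.

Cut $F$ at all its gaps of length at least $b^{-k}$, and call the resulting pieces the clusters of level $k$. There is one cluster of level $0$. Distinct clusters of level $k$ are at least $b^{-k}$ apart, and by porosity each has diameter at most $b^{-k}/p$. By \eqref{count}, each contains at most $q$ clusters of level $k+1$. So we can assign to the clusters of level $k$ distinct intervals of level $k$ of the tree, respecting inclusion and the order of $\R$. This defines a map $g$ from $F$ to the limit set. If $x<x'$ are in $F$ and $k$ is the last level at which they share a cluster, then
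$$
b^{-k-1}\le x'-x\le b^{-k}/p,\qquad b^{-k-1}\le g(x')-g(x)\le b^{1-k}.
$$
Thus $g$ is increasing and bi-Lipschitz on $F$. Extend it affinely to the bounded gaps, and with slope $1$ to the two unbounded ones.
\end{proof}

The only property of a quasisymmetric homeomorphism $\varphi$ of $\R$ that we use is the existence of $H\ge1$ and $\eta>0$ with
\begin{equation}\label{qs}
\frac{|\varphi(I)|}{|\varphi(I')|}\le H\left(\frac{|I|}{|I'|}\right)^{\eta}\quad\text{for all bounded intervals }I\subset I',
\end{equation}
see \cite[Chapters 10 and 11]{H}. For bi-Lipschitz maps this is clear, with $\eta=1$.

\section{Schmidt's game}\label{game}

Let $K\subset\R$ be closed and $\alpha,\beta\in(0,1)$. In the {\sl $(\alpha,\beta)$-game on $K$}, Bob and Alice take turns choosing closed intervals
$$
B_0\supset A_0\supset B_1\supset A_1\supset\cdots
$$
of $\R$, centered at points of $K$, with $|A_k|=\alpha|B_k|$ and $|B_{k+1}|=\beta|A_k|$. Bob chooses the intervals $B_k$. The {\sl outcome} is the point $x_\infty\in K$ common to all the intervals. A set $S\subset\R$ is {\sl $(\alpha,\beta)$-winning on $K$} if Alice can force $x_\infty\in S$. It is {\sl $\alpha$-winning on $K$} if this holds for all $\beta$, and {\sl winning on $K$} if it is $\alpha$-winning on $K$ for some $\alpha$.

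A countable intersection of sets $\alpha$-winning on $K$ is $\alpha$-winning on $K$ \cite[Theorem 2]{S}. If $K$ is Ahlfors regular and $S$ is winning on $K$, then $\dim(S\cap K)=\dim K$, see \cite{F} and \cite[\S3]{BBFKW}.

\begin{lem}\label{two}
Let $K$ and $\alpha$ be as in Theorem \ref{pos}. There is $\zeta>0$ such that, whenever $B_k$ is small enough, Alice has two legal replies at distance at least $\zeta|B_k|$ from each other.
\end{lem}

\begin{proof}
Let $B_k=B(x,\rho)$. In the first case use the centers $x$ and $x'\in K$, where $\kappa(1-\alpha)\rho\le|x-x'|\le(1-\alpha)\rho$, and note that $\kappa(1-\alpha)>2\alpha$. If $K=\R$, use the centers $x\pm(1-\alpha)\rho$.
\end{proof}

Following J.\ Tseng \cite{Ts}, we call $S$ {\sl $(\alpha,\beta)$-ubiquitously losing} if, in the game on $\R$, Bob can force $x_\infty\notin S$ starting from any given $B_0$. The next proposition reduces part (b) of Theorem \ref{neg} to part (a).

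\begin{prop}\label{transfer}
Suppose that for every $\alpha\in(0,1)$ the set $S$ is $(\alpha,\beta)$-ubiquitously losing for some $\beta$. Then for every infinite closed $K\subset\R$ and every $L>1$ there is an $L$-bi-Lipschitz $\varphi:\R\to\R$ such that $\varphi(S)$ is not winning on $K$.
\end{prop}

\begin{proof}
Choose $\vre\in(0,1/64)$ with $(1-32\vre)^{-1}\le L$. Since $K$ contains a strictly monotone sequence, there are pairwise disjoint intervals $V_i=B(x^{(i)},2\rho^{(i)})$, $i\ge2$, with $x^{(i)}\in K$. Fix $i$. Put $\alpha'=\vre/i$, choose $\beta'$ such that $S$ is $(\alpha',\beta')$-ubiquitously losing, and let
$$
\lambda=\alpha'\beta'<\frac1{64i},\qquad \rho_k=\rho^{(i)}\lambda^k .
$$

We build a tree whose vertices $v$ carry points $x_v\in K$. The root carries $x^{(i)}$. If $v$ has level $k$, its children carry the points of a maximal $\rho_k/(2i)$-separated subset of $K\cap B\big(x_v,(1-1/i)\rho_k\big)$. The intervals $B(x_v,\rho_k)$ are nested along each branch, so they shrink to a point. Let $F_i\subset B(x^{(i)},\rho^{(i)})$ be the set of these points.

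For any $\alpha\in[1/i,1)$, Bob can force the outcome of the $(\alpha,\lambda/\alpha)$-game on $K$ into $F_i$. Indeed, he starts with $B(x^{(i)},\rho^{(i)})$. If he has played $B(x_v,\rho_k)$, then Alice's center is within $\rho_k/(2i)$ of $x_w$ for some child $w$ of $v$. The reply $B(x_w,\rho_{k+1})$ is legal because $\lambda+1/(2i)\le\alpha$. It therefore suffices to find $\varphi$ such that $\varphi(S)$ misses every $F_i$.

Fix a strategy with which Bob avoids $S$ in the $(\alpha',\beta')$-game on $\R$ starting from $B(x^{(i)},\rho^{(i)})$. We define numbers $e_v$ so that, along each branch, the intervals $B(x_v+e_v,\rho_k)$ are Bob's moves in a play following this strategy. At the root put $e_v=0$. If $w$ is a child of a vertex $v$ of level $k$, let Alice play $B(x_w+e_v,\alpha'\rho_k)$, which is legal since $\alpha'\le1/i$. Write Bob's reply as $B(x_w+e_w,\rho_{k+1})$. Then $|e_w-e_v|\le\alpha'\rho_k$. So along a branch leading to $x\in F_i$ the numbers $e_v$ converge to a limit $e_i(x)$, and
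$$
x+e_i(x)\notin S,\qquad |e_i(x)-e_v|\le2\vre\rho_k/i\quad\text{for $v$ of level $k$ on the branch}.
$$
Two branches whose last common vertex has level $k$ lead to points at distance at least $\rho_k/(2i)-2\rho_{k+1}\ge\rho_k/(4i)$. Hence $e_i$ is a well-defined $16\vre$-Lipschitz function on $F_i$, and $|e_i|\le2\vre\rho^{(i)}$. It remains $16\vre$-Lipschitz if we set it equal to $0$ outside $V_i$, and we then extend it to $\R$ with the same constant.

The $V_i$ are disjoint, so $e=\sum_ie_i$ is $32\vre$-Lipschitz. Thus $g(x)=x+e(x)$ is an $L$-bi-Lipschitz homeomorphism of $\R$, and $g(F_i)\cap S=\varnothing$ for all $i$. Take $\varphi=g^{-1}$.
\end{proof}

\section{Proofs}\label{proofs}

Until the proof of Theorem \ref{neg} is complete, $\ct$ is separated and violates \eqref{ful}. A separated sequence of positive reals has a least term, so the number of terms in $[X,2X]$ is unbounded as $X$ varies.

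Let $R>1$. An {\sl $R$-chain of length $Q$} consists of terms $T,t_{n_1},\dots,t_{n_Q}$ of $\ct$ such that, with $\tau_j=t_{n_j}-T$ for $1\le j\le Q$, $\tau_0=1$ and $\tau_{Q+1}=T$, one has
\begin{equation}\label{chain}
|\tau_{j+1}|\ge R\,|\tau_j|\qquad(0\le j\le Q).
\end{equation}
Deleting some of the $t_{n_j}$ from an $R$-chain leaves an $R$-chain.

\begin{lem}\label{chains}
There are $R$-chains of length $Q$ for all $R$ and $Q$.
\end{lem}

\begin{proof}
Put $M_Q=2\lceil2R\rceil^{Q-1}$. We claim that a finite $R$-separated set $\Lambda\subset\R$ with at least $M_Q$ points contains points $T,a_1,\dots,a_Q$ with $|a_1-T|\ge R$ and $|a_{j+1}-T|\ge R|a_j-T|$ for $1\le j<Q$. This is clear for $Q=1$. Suppose that $\Lambda$ has at least $M_{Q+1}$ points and diameter $\Delta$, and split it into $\lceil2R\rceil$ parts of diameter at most $\Delta/(2R)$. By induction, the largest part contains suitable $T,a_1,\dots,a_Q$. Some $a_{Q+1}\in\Lambda$ satisfies $|a_{Q+1}-T|\ge\Delta/2\ge R|a_Q-T|$, and the claim follows.

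Since $\ct$ is separated, some interval $[X,2X]$ contains an $R$-separated set of $M_{Q+1}$ terms. Apply the claim to this set. Then $T\ge X\ge|a_{Q+1}-T|\ge R|a_Q-T|$, so $T,a_1,\dots,a_Q$ is an $R$-chain.
\end{proof}

Given a chain and a point $z\in\T$, choose $w_j\in\R$ with $\pi(w_j)=y_{n_j}+z$, and define affine maps
\begin{equation}\label{maps}
f_j(x)=w_j-\tau_jx\quad(1\le j\le Q),\qquad f_{Q+1}(x)=Tx .
\end{equation}
The slope of $f_j$ has absolute value $|\tau_j|$, and for $1\le j\le Q$
\begin{equation}\label{hit}
d\big(\pi(t_{n_j}x)-y_{n_j},\,z\big)=d\big(\pi(f_{Q+1}(x)),\,\pi(f_j(x))\big).
\end{equation}

To borrow a strategy from Alice, Bob needs his moves at the scale $1/|\tau_j|$ to line up with her moves at the scale $1/T$. The next lemma arranges this. Equidistribution of the scales of the game relative to prescribed ones is also used, for another purpose, in \cite[\S5]{BHNS}.

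\begin{lem}\label{phase}
Fix $\alpha\in(0,1)$. For almost every $\beta\in(0,\alpha)$ the following holds, with $\lambda=\alpha\beta$. For all $R$ and $Q$ there is an $R$-chain of length $Q$ such that
\begin{equation}\label{aligned}
\frac{T}{|\tau_j|}\in\bigcup_{u\in\Z}\lambda^u\big[\beta,\sqrt\lambda\,\big]\qquad(1\le j\le Q).
\end{equation}
\end{lem}

\begin{proof}
Put $a=\log(1/\alpha)$ and $\omega=1/\log(1/\lambda)$. The map $\beta\mapsto\omega$ is a diffeomorphism from $(0,\alpha)$ onto $(0,1/(2a))$. With $s_j=\log(T/|\tau_j|)$, condition \eqref{aligned} says that $\omega s_j\in\Z+[\omega a,1/2]$. Fix $\omega_0<1/(2a)$ and integers $Q\ge1$, $R\ge3$, and let $W=\pi([\omega_0a,1/2])$. It suffices to prove that, for almost every $\omega\in(0,\omega_0)$, some $R$-chain of length $Q$ has $\pi(\omega s_j)\in W$ for all $j$.

Take an $R$-chain of large length $N$. By \eqref{chain}, $|s_i-s_j|\ge|i-j|$. So for every nontrivial character $\chi$ of $\T$
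$$
\int_0^{\omega_0}\Big|\frac1N\sum_{j=1}^N\chi\big(\pi(\omega s_j)\big)\Big|^2d\omega\le\frac{\omega_0}N+\frac1{N^2}\sum_{i\ne j}\frac1{|i-j|}=O\Big(\frac{\log N}N\Big).
$$
Fix a real trigonometric polynomial $P\le1_W$ with mean $\bar P>0$. By Chebyshev's inequality, $\sum_jP\big(\pi(\omega s_j)\big)\ge\bar PN/2$ for all $\omega\in(0,\omega_0)$ outside a set of measure $O(\log N/N)$. For such $\omega$, and $N\ge2Q/\bar P$, at least $Q$ indices $j$ satisfy $\pi(\omega s_j)\in W$. Keeping $Q$ of them gives the required chain. Letting $N\to\infty$ shows that the exceptional set is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(a)]
Let $\beta<\alpha$ be as in Lemma \ref{phase}, and put
$$
\lambda=\alpha\beta,\qquad\theta=\sqrt{\alpha/\beta}>1,\qquad r_0=1/(\theta-1).
$$
If $r\ge r_0$, then $\theta r\ge r+1$. Hence an interval of radius at least $\theta r$ contains an interval of radius $r$ centered at an integer.

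Let $z\in\T$ and $Q\in\N$. We show that, starting from any interval $B_0$, Bob can reach in finitely many moves an interval on which
\begin{equation}\label{goal}
d\big(\pi(t_nx)-y_n,z\big)\le3/Q\quad\text{for some }n.
\end{equation}
This is enough: doing so in turn for all $Q$ and all $z$ in a countable dense set, he forces $O(x_\infty)=\T$.

\smallskip
{\it Choice of scales.} Let $\rho$ be the radius of $B_0$. Then $B_i$ has radius $\rho\lambda^i$ and $A_i$ has radius $\alpha\rho\lambda^i$. Choose $m\ge1$ with $r_0\lambda^{m-1}\le1/Q$. Take an $R$-chain of length $Q$ satisfying \eqref{aligned}, and let $f_j$ be as in \eqref{maps}. Define the integer $k_{Q+1}$ and the number $r$ by
$$
r=T\rho\lambda^{k_{Q+1}}\in[r_0,r_0/\lambda).
$$
For $j\le Q$ write $T/|\tau_j|=\xi_j\lambda^{u_j}$ with $u_j\in\Z$ and $\xi_j\in[\beta,\sqrt\lambda\,]$, and put $k_j=k_{Q+1}+u_j$. Then
\begin{equation}\label{aj}
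a_j:=\alpha\rho\,|\tau_j|\lambda^{k_j}=\alpha r/\xi_j\in[\theta r,\theta^2r].
\end{equation}
The numbers $\rho|\tau_j|\lambda^{k_j}$, $1\le j\le Q+1$, lie between two positive constants depending only on $\alpha$ and $\beta$. So by \eqref{chain}, if $R$ was chosen large enough in terms of $\alpha,\beta,m,\rho$, then
\begin{equation}\label{timing}
k_1\ge0,\qquad k_{j+1}\ge k_j+m+2\quad(1\le j\le Q).
\end{equation}

\smallskip
{\it A model game.} Partition $\T$ into $Q$ half-open arcs of length $1/Q$, called cells. The model game starts from an interval $I_0$ of radius $r$ centered at an integer. Two players, First and Second, choose
$$
I_0\supset I_0'\supset I_1\supset\dots\supset I_{m-1}'\supset I_m .
$$
First chooses $I_i'$, of radius $\alpha r\lambda^i$, and Second chooses $I_{i+1}$, of radius $r\lambda^{i+1}$. The {\sl result} is the cell containing the projection of the center of $I_m$. Since $r\lambda^m\le1/Q$, all of $\pi(I_m)$ is within $1/Q$ of that cell. Translation by an integer does not change the game, so the choice of $I_0$ is immaterial.

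Call a set $U$ of cells {\sl large} if Second can force the result to be in $U$. The set of all cells is large. The game has finite length, so by backward induction, if $U$ is not large then First can force the result to be outside $U$.

Bob keeps a set $U$ of cells, initially empty, with the following property:
\begin{itemize}
\item[$(*)$] for each $C\in U$ there is $j\le Q$ such that $\pi(f_j(x))$ is within $1/Q$ of $C$ for all $x$ in his current interval.
\end{itemize}
He plays in $Q+1$ stages, which do not overlap by \eqref{timing}. Between the stages he plays arbitrarily.

\smallskip
{\it Stage $j\le Q$: Bob plays as First.} This stage consists of his moves $B_{k_j+1},\dots,B_{k_j+m+1}$. If $U$ is already large, he plays arbitrarily. Otherwise he fixes a strategy of First which avoids $U$. The interval $f_j(A_{k_j+i})$ has radius $a_j\lambda^i$. As $a_j\ge\theta r$, he can choose $I_0\subset f_j(A_{k_j})$.

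Suppose that $I_i\subset f_j(A_{k_j+i})$ has been defined for some $i<m$, and let $I_i'$ be the reply given by First's strategy. Bob chooses $B_{k_j+i+1}$ so that its image under $f_j$ is concentric with $I_i'$. By \eqref{aj} this image has radius
$$
\beta a_j\lambda^i\le\beta\theta^2r\lambda^i=\alpha r\lambda^i .
$$
So it lies in $I_i'\subset f_j(A_{k_j+i})$, and the move is legal. After Alice has replied, let $I_{i+1}$ be the interval of radius $r\lambda^{i+1}$ concentric with $f_j(A_{k_j+i+1})$. Since $a_j\ge r$, we have $I_{i+1}\subset f_j(A_{k_j+i+1})\subset I_i'$. Thus $I_{i+1}$ is a legal move of Second, and the construction continues.

Once $I_m$ is defined, Bob chooses $B_{k_j+m+1}$ with image concentric with $I_m$. This image has radius at most $\alpha r\lambda^m$, so it lies in $I_m$. The result of the simulated play is a cell outside $U$. He adds it to $U$, and $(*)$ still holds.

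\smallskip
{\it The last stage: Bob plays as Second.} Each of the first $Q$ stages adds a cell to $U$ unless $U$ is already large. There are only $Q$ cells, so $U$ is now large. Write $k=k_{Q+1}$. The interval $f_{Q+1}(A_{k-1})$ has radius $r/\beta\ge\theta r$. So Bob can choose $B_k$ such that $f_{Q+1}(B_k)$, which has radius $r$, is centered at an integer. Under $f_{Q+1}$, the next $m$ rounds are exactly a play of the model game, with Alice as First and Bob as Second. He forces the result to be a cell $C\in U$.

Let $j$ be given by $(*)$ for this cell. For every $x\in B_{k+m}$, both $\pi(f_{Q+1}(x))$ and $\pi(f_j(x))$ are within $1/Q$ of $C$, so their distance is at most $3/Q$. By \eqref{hit} this is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(b)]
Apply Proposition \ref{transfer} to $S=\ND$, using part (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(c)]
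Let $q$ be given by Lemma \ref{embed}, and let $b=8q$. It suffices to construct a $q$-tree whose limit set misses $\ND$. Indeed, the inverse of the map provided by that lemma is then the required $\varphi$.

The lengths will be $\ell_k=c_kb^{-k}$, with $1\le c_k\le b$ and $c_{k+1}\le2c_k$. Then $\ell_k\ge4q\,\ell_{k+1}$. So, given any grid of mesh $\ell_{k+1}$, an interval of level $k$ contains at least $2q$ consecutive grid intervals, and we may take $q$ pairwise nonadjacent ones as its children. Call this a {\sl free step}.

Start with $[0,1]$ at level $0$. Suppose that the tree has been built down to a level $k_0$, and let $z\in\T$ and $m\in\N$. We will add finitely many levels so that every $x$ in an interval of the last level satisfies
\begin{equation}\label{goal2}
d\big(\pi(t_nx)-y_n,z\big)\le b^{-m}\quad\text{for some }n.
\end{equation}
Repeating this for all $m$ and all $z$ in a countable dense set completes the construction.

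Let $\cw$ be the set of words of length $m$ in the $4q$ even digits $0,2,\dots,b-2$. A word $\sigma$ of length $i\le m$ names a closed $b$-adic interval $J_\sigma\subset[0,1]$ of length $b^{-i}$. A {\sl pattern} is a nonempty subset of $\cw$ in which each initial segment of length less than $m$ extends to exactly $q$ initial segments that are one letter longer. Call $U\subset\cw$ {\sl large} if it contains a pattern. For every $U$, either $U$ or $\cw\smallsetminus U$ is large. This follows by induction on $m$: one of the two alternatives holds for the continuations of each first letter, and the same one holds for at least $q$ first letters.

Put $Q=\#\cw$, take an $R$-chain of length $Q$, and let $f_j$ be as in \eqref{maps}. For $1\le j\le Q+1$ define $k_j$ by $b^{-k_j}\le1/|\tau_j|<b^{1-k_j}$, and put
$$
\ell_{k_j+i}=b^{-i}/|\tau_j|\qquad(0\le i\le m).
$$
If $R$ is large enough, then $k_1\ge k_0+b$ and $k_{j+1}\ge k_j+m+b$. We can therefore interpolate the remaining $c_k$ geometrically, with ratios at most $b^{1/b}\le2$.

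All new levels other than $k_j+1,\dots,k_j+m$ $(1\le j\le Q+1)$ are built by free steps, and at level $k_j$ we use the grid $f_j^{-1}(\Z)$. So each interval $I$ of level $k_j$ satisfies $f_j(I)=[l,l+1]$ for some $l\in\Z$. For each such $I$ we will choose a pattern. The descendants of $I$ in the next $m$ levels are then the intervals $f_j^{-1}(l+J_\sigma)$, where $\sigma$ runs over the initial segments of the pattern. The digits are even, so siblings are separated as required. A descendant of level $k_j+m$ receives its word $\sigma\in\cw$ as a {\sl label}. On this descendant, $\pi\circ f_j$ takes values in $\pi(J_\sigma)$.

It remains to choose the patterns. For $I$ of level $k_j$, let $U(I)$ be the set of labels of its ancestors at the levels $k_1+m,\dots,k_{j-1}+m$. If $j\le Q$ and $U(I)$ is not large, choose a pattern disjoint from $U(I)$. If $j\le Q$ and $U(I)$ is large, choose any pattern. Along each branch, a new label appears at each stage until the set of labels is large. Since $\cw$ is large and has $Q$ elements, $U(I)$ is large for every $I$ of level $k_{Q+1}$. For these $I$ choose a pattern contained in $U(I)$.

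Now an interval of level $k_{Q+1}+m$ has the same label $\sigma$ as its ancestor of level $k_j+m$, for some $j\le Q$. For $x$ in this interval, both $\pi(f_{Q+1}(x))$ and $\pi(f_j(x))$ lie in $\pi(J_\sigma)$. By \eqref{hit} this gives \eqref{goal2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Fix $\beta$, put $\lambda=\alpha\beta$ and $\psi=\varphi^{-1}$, and define $s>0$ by $\lambda^{-s}=3/2$. Alice waits until Lemma \ref{two} applies, and we relabel Bob's current interval as $B_0$. Put $D_k=|\psi(B_k)|$. Then $D_k\to0$, and \eqref{qs} gives $D_{k+1}\ge(\lambda/H)^{1/\eta}D_k$.

Say that the index $n$ is {\sl born} at the first step $k\ge0$ for which $t_nD_k\le1$. At that step
$$
c\le t_nD_k\le1,\qquad\text{where }c=\min\Big((\lambda/H)^{1/\eta},\ D_0\inf_nt_n\Big)>0 .
$$
By \eqref{ful}, at most $M$ indices are born at each step, where $M$ depends only on $c$ and $\ct$. Choose $\vre>0$ with $4\vre<\zeta^s$. Since $\dim Z=0$, there are open intervals $Z_i\subset\R$ of length at most $1$ whose projections cover $Z$ and which satisfy
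$$
3MH^sc^{-s\eta}\sum_i|Z_i|^{s\eta}\le\vre .
$$
Choose $v_n\in\R$ with $\pi(v_n)=y_n$. If $n$ is born at step $k$, its {\sl obstacles} are the nonempty sets of the form
$$
I=B_k\cap\varphi\Big(\frac{v_n+l+Z_i}{t_n}\Big),\qquad l\in\Z .
$$
They are intervals of positive length. As $t_n\psi(B_k)$ has length at most $1$, there are at most three of them for each $i$. Also $|\psi(I)|\le|Z_i|D_k/c$, so \eqref{qs} gives $|I|/|B_k|\le H(|Z_i|/c)^\eta$. Therefore the sum of $(|I|/|B_k|)^s$ over all obstacles born at step $k$ is at most $\vre$.

Let $\Phi_k$ be the sum of $(|I|/|B_k|)^s$ over the obstacles which are born at steps $0,\dots,k$ and meet $B_k$. We show that Alice can keep $\Phi_k\le4\vre$. This holds for $k=0$. If it holds for $k$, then every obstacle counted in $\Phi_k$ is shorter than $\zeta|B_k|$, so it meets at most one of the two replies in Lemma \ref{two}. Alice chooses a reply such that the obstacles meeting it contribute at most $\Phi_k/2$. Then
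$$
\Phi_{k+1}\le\lambda^{-s}\Phi_k/2+\vre\le4\vre .
$$
If $x_\infty$ belonged to an obstacle, $\Phi_k$ would tend to infinity. Hence for every $n$ the point $\pi\big(t_n\psi(x_\infty)\big)-y_n$ lies outside the open set $\bigcup_i\pi(Z_i)$, which contains $Z$. So $O(\psi(x_\infty))\cap Z=\varnothing$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, then (ii), (iii) and (iv) follow from Theorem \ref{pos} with $Z=\{0\}$, applied on $K$, on $\R$ and on the Cantor set respectively. If $\ct$ is separated and (i) fails, then they fail by parts (b), (a) and (c) of Theorem \ref{neg} respectively.

Now let $\ct$ be any sequence for which (i) fails. Suppose first that the number of $n$ with $t_n$ in an interval of length $1$ is bounded. Then $\ct$ is a finite union of separated subsequences, and one of them violates (i). Passing to a subsequence can only enlarge $\tilde E(\ct,\cy)$, so (ii)--(iv) fail for every $\cy$.

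Otherwise we can choose pairwise disjoint sets $G_m\subset\N$ with $\#G_m=m$, such that the terms $t_n$, $n\in G_m$, lie in an interval of length $1/m$. Let $y_n$, $n\in G_m$, run over the $m$ points $\pi(j/m)$. Then
$$
\min_{n\in G_m}d\big(\pi(t_nx),y_n\big)\le(|x|+1)/m
$$
for all $x$ and $m$. So $\tilde E(\ct,\cy)$ is empty for this $\cy$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{ahlfors} and \ref{liouville}]
The `only if' part of Corollary \ref{ahlfors} follows from Theorem \ref{pos}. For the rest, apply Theorem \ref{neg}(c) to a middle-interval Cantor set $F$ of dimension $s$, and take the set $\varphi^{-1}(F)$. For Corollary \ref{liouville}, the rational and Liouville numbers form a set of dimension zero. Apply Theorem \ref{pos} to each sequence $(b^n)$, and use the two properties of winning sets recalled in \S\ref{game}.
\end{proof}

\section{Applications, related results and further questions}\label{last}

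\subsection{Other notions of winning}
We recall three facts from \cite[\S1]{BHNS}. A subset of $\R$ is absolute winning if and only if it is $\alpha$-winning for all $\alpha<1/2$. Absolute winning sets are Cantor winning. A Cantor winning set meets every Ahlfors regular set of dimension sufficiently close to $1$. Combining these with Theorems \ref{neg} and \ref{pos}, we see that for separated $\ct$ the set $\tilde E(\ct,\cy)$ is winning, Cantor winning or absolute winning exactly when \eqref{ful} holds. The same is true of $\ND(\ct,\cy)$. For general sets, neither of the first two properties implies the other \cite{BHNS}.

\subsection{Countable intersections}
A principal consequence of the theorem of \cite{BBFKW} is that countably many bi-Lipschitz images of sets $\tilde E(\ct,\cy)$, with various lacunary $\ct$, have a large intersection. This also breaks down as soon as \eqref{ful} fails, even for $K=\R$. Indeed, $\tilde E((2^n),0)$ is the union of the compact porous sets
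$$
F_k=\big\{x\in[-k,k]:\ d(\pi(2^nx),0)\ge1/k\ \text{ for all }n\big\}.
$$
So for $\ct$ as in Theorem \ref{neg} and any $\cy$, part (c) gives bi-Lipschitz maps $\varphi_k$ with
$$
\tilde E((2^n),0)\cap\bigcap_k\varphi_k\big(\ND(\ct,\cy)\big)=\varnothing .
$$

\subsection{Can the statements be strengthened?}\label{sharp}
Consider the sequence
$$
\ct=\{2^{a!}+2^{a'!}:\ 3\le a<a'\le2a\},
$$
which violates \eqref{ful}. The set $\tilde E(\ct,0)$ contains every $x$ such that $2^{a!}x\in\Z+[1/8,1/4]$ for all $a\ge3$. To ensure this it suffices to prescribe the binary digits of $x$ on a set of density zero, so $\dim\tilde E(\ct,0)=1$. Thus Theorem \ref{neg} applies to sets of full dimension.

The same sequence shows that `almost every' cannot be replaced by `every' in Theorem \ref{neg}(a). Suppose that $\alpha\le1/16$ and that $\log_2\lambda$ is rational, where $\lambda=\alpha\beta$. Alice chooses $k$ and a positive integer $h$ such that $hB_k$ has radius in $[1,2]$. For all large $a$ there is a positive integer $k_a$ with $2^{a!}\lambda^{k_a}=1$, and then $h2^{a!}B_{k+k_a}$ has the same radius. At that move she can force $h2^{a!}x_\infty\in\Z+[1/8,3/8]$. It follows that $d(\pi(t_nx_\infty),0)\ge1/(4h)$ for all large $n$. So $\ND(\ct,0)$ is $(\alpha,\beta)$-winning for a dense set of $\beta$.

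The maps $\varphi$ cannot be omitted from Theorem \ref{main}(ii). Let $K$ consist of the numbers in $[0,1]$ with decimal digits $0$ and $1$ only, and let $\ct=\{10^a+10^{a'}:1\le a<a'\}$. Then $t_nx\in\Z+[0,2/9]$ for all $x\in K$, so $K\subset\tilde E(\ct,1/2)$.

In Theorem \ref{pos}, no positive dimension can be allowed for $Z$. To see this, let $K$ be a middle-interval Cantor set of small dimension, and take $Z=\pi(K)$, $t_1=1$ and $y_1=0$.

Finally, when $\cy$ is prescribed, some separation of $\ct$ is needed in Theorem \ref{main}. For $\ct=\{2^k+2^{-k}/j:1\le j\le k\}$, the set $\tilde E(\ct,0)$ contains all irrational points of $\tilde E((2^k),0)$, and so it is winning. We have not classified the individual pairs $(\ct,\cy)$ in which $\ct$ is not separated.

\subsection{Higher dimensions}
Let $\mathbf t_n\in\R^D$ be nonzero vectors with $\inf_{m\ne n}\|\mathbf t_m-\mathbf t_n\|>0$, and let $\cy$ be arbitrary. Then
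$$
\Big\{\mathbf x\in\R^D:\ \inf_nd\big(\pi(\mathbf t_n\cdot\mathbf x),y_n\big)>0\Big\}
$$
is winning on $\R^D$ if and only if the Euclidean norms $\|\mathbf t_n\|$ satisfy \eqref{ful}. Sufficiency follows from \cite[Theorem 1.3]{BFK} and the intersection property.

For necessity, the proof of Theorem \ref{neg}(a) applies with two changes. First, in Lemma \ref{chains}, a set of diameter $\Delta$ in $\R^D$ splits into a number of parts of diameter at most $\Delta/(2R)$ which is bounded in terms of $D$ and $R$. The shell $X\le\|\mathbf t\|\le2X$ has diameter $4X$, so one runs the argument with $4R$ in place of $R$. Second, the maps $f_j$ become affine functionals. Such a functional sends a ball of radius $\rho$ onto an interval of radius $\|\tau_j\|\rho$, and Bob realizes any legal move in the image by shifting his center parallel to $\tau_j$.

For matrices with two or more rows, condition \eqref{ful} on the norms is no longer necessary, since it is enough that one row satisfy it. We do not know the exact range of the theorem of \cite{BFK} in that case.

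\end{document}
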